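\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{subcaption}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\cl}{cl}

\title{Oriented gammoids are $3$-colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for each hyperplane of a gammoid, the partitions of the complementary cocircuit obtained by contracting subsets of the hyperplane can be displayed on a single tree. We deduce that every oriented gammoid is generalised series-parallel, and so is $3$-colourable if it has no loops. This proves a conjecture of Goddyn, Hochst\"attler, and Neudauer. We also show that the coflow lattice of a $3$-connected oriented gammoid with at least four elements is defined by a single congruence.
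\end{abstract}

\maketitle

\section{Introduction}

Gammoids, the minors of transversal matroids, form one of the best-known classes of matroids with no $M(K_4)$-minor. A loopless graph with no $K_4$-minor is $3$-colourable, because each of its simple minors has a vertex of degree at most two. Goddyn, Hochst\"attler, and Neudauer \cite{ghn16} formulated an analogue of this degree condition for oriented matroids, and conjectured that every orientation of a gammoid satisfies it. In this paper, we prove their conjecture.

Our starting point is recent work of Toft \cite{tof25} on single-element contractions of transversal matroids. Toft associates with a presentation a \emph{presenting graph}, in which flats of the dual matroid induce connected subgraphs. By comparing the number of edges within a flat with the number of sets of the presentation within that flat, he shows that the contraction is transversal exactly when a minimal presenting graph is a tree. We apply the same count to a different graph, whose vertices are elements and whose edges come from the sets. If contracted elements are retained as extra vertices, then a tree always exists, however many elements are contracted. To state this precisely, we need some definitions.

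Let $M$ be a matroid on ground set $E$, and let $H$ be a hyperplane of $M$. For a flat $F \subseteq H$, let $\pi(F)$ be the partition of $E - H$ into parallel classes of $M/F$. A tree $T$ is an \emph{$H$-presenting tree} if $E - H \subseteq V(T)$ and, for every flat $F \subseteq H$, the blocks of $\pi(F)$ are contained in pairwise vertex-disjoint subtrees of $T$, one for each block. In phylogenetics, such partitions are said to be convex on $T$ \cite{ss03}.

For example, let $M = M(K_{2,3})$, labelled as in Figure~\ref{fig: example}, and let $H = \{v,x,z\}$. The two-element subsets of $H$ give all three partitions of $\{u,w,y\}$ into two blocks. A star with an extra vertex $e$ at its centre is an $H$-presenting tree. This vertex is the contracted element when $M^*$ is obtained from the transversal matroid with presentation $(\{e,u,v\},\{e,w,x\},\{e,y,z\})$. On the other hand, a two-element hyperplane of $M(K_4)$ gives partitions of the form $\{\{a,b\},\{c,d\}\}$ and $\{\{a,c\},\{b,d\}\}$, and so has no presenting tree.

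\begin{figure}
\centering
\begin{subfigure}[t]{0.45\textwidth}
\centering
\begin{tikzpicture}
\foreach \p in {(-2,0),(2,0),(0,1),(0,0),(0,-1)} \filldraw \p circle (2.5pt);
\draw (-2,0) -- node[above] {$u$} (0,1);
\draw (-2,0) -- node[above, pos=0.7] {$w$} (0,0);
\draw (-2,0) -- node[below] {$y$} (0,-1);
\draw[very thick] (2,0) -- node[above] {$v$} (0,1);
\draw[very thick] (2,0) -- node[above, pos=0.7] {$x$} (0,0);
\draw[very thick] (2,0) -- node[below] {$z$} (0,-1);
\end{tikzpicture}
\subcaption{}
\end{subfigure}
\begin{subfigure}[t]{0.45\textwidth}
\centering
\begin{tikzpicture}
\filldraw (1.5,0) circle (2.5pt) node[right=2pt] {$e$};
\filldraw (0,1) circle (2.5pt) node[left=2pt] {$u$};
\filldraw (0,0) circle (2.5pt) node[left=2pt] {$w$};
\filldraw (0,-1) circle (2.5pt) node[left=2pt] {$y$};
\draw (0,1) -- (1.5,0) -- (0,-1);
\draw (0,0) -- (1.5,0);
\end{tikzpicture}
\subcaption{}
\end{subfigure}
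\caption{A hyperplane $H$ of $M(K_{2,3})$ in bold (A), and an $H$-presenting tree (B).} \label{fig: example}
\end{figure}

\begin{theorem} \label{thm: tree}
Let $M$ be a gammoid, and let $H$ be a hyperplane of $M$. Then there is an $H$-presenting tree.
\end{theorem}

A \emph{coline} of $M$ is a flat of rank $r(M) - 2$. A coline $L$ is \emph{good} if there are distinct elements $e$ and $f$ such that $L \cup \{e\}$ and $L \cup \{f\}$ are hyperplanes. Chidiac and Hochst\"attler \cite{ch21} asked whether every simple gammoid of rank at least two has a good coline. The answer is yes, and one can be found inside any smallest hyperplane.

\begin{theorem} \label{thm: coline}
Let $M$ be a simple gammoid of rank at least two, and let $H$ be a hyperplane of $M$ with as few elements as possible. Then $H$ contains a good coline $L$ with $|H - L| = 1$.
\end{theorem}

The interest in good colines comes from colouring. Let $\mathcal O$ be an oriented matroid on $E$, and regard its signed cocircuits as vectors in $\{0,\pm1\}^E$. The \emph{coflow lattice} $\Lambda(\mathcal O)$ is the subgroup of $\mathbb Z^E$ which they generate, and its members are \emph{coflows}. Following \cite{hn06, hn08}, we say that $\mathcal O$ is \emph{$3$-colourable} if it has a \emph{nowhere-zero $3$-coflow}, that is, a coflow with all entries in $\{\pm1,\pm2\}$. Flows are defined dually. For graphs, these are the usual notions. The first non-trivial case of Hadwiger's conjecture for oriented matroids asserts that every loopless oriented matroid with no $M(K_4)$-minor is $3$-colourable; see \cite{ghn16, gh22, rs26}.

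An oriented matroid is \emph{generalised series-parallel} if each of its non-empty simple minors has a $\{0,\pm1\}$-valued coflow with exactly one or two non-zero entries. Goddyn, Hochst\"attler, and Neudauer \cite{ghn16} showed that loopless generalised series-parallel oriented matroids are $3$-colourable, and conjectured that all oriented gammoids are generalised series-parallel (see also \cite[Section 2.2]{gh22} and \cite[Section 4.6]{alb18}). This was proved for bicircular matroids in \cite{ghn16}, and for lattice path matroids by Albrecht and Hochst\"attler \cite{ah18}. Both proofs use a stronger type of coline, called a positive coline. Guzm\'an-Pro and Hochst\"attler \cite{gh22} found gammoids with no positive coline, but showed that good colines suffice, and so proved the conjecture for the duals of bicircular matroids. Chidiac and Hochst\"attler \cite{ch21} proved it for positroids. It remained open even for transversal matroids, and for their duals.

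\begin{theorem} \label{thm: colouring}
Let $\mathcal O$ be an orientation of a gammoid. Then $\mathcal O$ is generalised series-parallel. If $\mathcal O$ has no loops, then it has a nowhere-zero $3$-coflow, and if $\mathcal O$ has no coloops, then it has a nowhere-zero $3$-flow.
\end{theorem}

The orientation in Theorem~\ref{thm: colouring} need not be realisable. We do not settle the question for all oriented matroids with no $M(K_4)$-minor.

Presenting trees also give information about the whole coflow lattice. Hochst\"attler and Nickel \cite{hn07}, addressing a problem from \cite{blswz}, described the flow lattices of uniform and rank-three oriented matroids, and reduced the computation of the dimension to the $3$-connected case. For gammoids, we prove the following.

\begin{theorem} \label{thm: lattice}
Let $\mathcal O$ be an orientation of a $3$-connected gammoid on $E$, where $|E| \geq 4$. Then the group $\mathbb Z^E / \Lambda(\mathcal O)$ is cyclic.
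\end{theorem}

Equivalently, there are $w \in \mathbb Z^E$ and an integer $m \geq 0$ such that the coflows are precisely the integer solutions of $w \cdot x \equiv 0 \pmod m$. In particular, the coflow lattice has dimension at least $|E| - 1$. By duality, the same holds for the flow lattice.

Section~\ref{prelims} collects the facts we need about flats, gammoids, and oriented matroids. We prove Theorem~\ref{thm: tree} in Section~\ref{trees}, and deduce Theorems~\ref{thm: coline} and \ref{thm: colouring} in Section~\ref{colourings}. Theorem~\ref{thm: lattice} is proved in Section~\ref{lattices}.

\section{Preliminaries and Basic Results} \label{prelims}

We refer to \cite{oxley} for matroids and to \cite{blswz} for oriented matroids. We write $[m]$ for $\{1,2,\ldots,m\}$, and $\pi \wedge \rho$ for the coarsest common refinement of partitions $\pi$ and $\rho$.

\subsection{Flats}

If $F$ is a flat of $M$, then the parallel classes of $M/F$ are the sets $G - F$, where $G$ is a flat covering $F$. If $H$ is a hyperplane containing $F$, then each class is either contained in $H$ or disjoint from $H$, and those disjoint from $H$ are the blocks of $\pi(F)$. Thus, elements $a, b \notin H$ are in the same block of $\pi(F)$ if and only if $r(F \cup \{a,b\}) = r(F) + 1$. If $F \subseteq F' \subseteq H$, then $\pi(F)$ refines $\pi(F')$.

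The next two lemmas are needed only in Section~\ref{lattices}.

\begin{lemma} \label{lem: modular}
Let $H$ be a hyperplane of $M$, and let $F_1, F_2 \subseteq H$ be a modular pair of flats. Then $\pi(F_1 \cap F_2) = \pi(F_1) \wedge \pi(F_2)$.
\end{lemma}

\begin{proof}
The left side refines the right. Conversely, if $a$ and $b$ share a block of both $\pi(F_1)$ and $\pi(F_2)$, then submodularity gives
$$
r((F_1 \cap F_2) \cup \{a,b\}) \leq (r(F_1) + 1) + (r(F_2) + 1) - (r(F_1 \cup F_2) + 1) = r(F_1 \cap F_2) + 1 \,,
$$
so they share a block of $\pi(F_1 \cap F_2)$.
\end{proof}

The following is the dual of the usual step in an ear decomposition, and goes back to Tutte \cite{tut65}.

\begin{lemma} \label{lem: ear}
Let $M$ be a connected matroid, let $G \neq E(M)$ be a flat such that $M/G$ is connected, and let $f \in G$. Then $G$ covers a flat $G'$ such that $f \notin G'$ and $M/G'$ is connected.
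\end{lemma}

\begin{proof}
Choose a cocircuit $D$ containing $f$ and an element outside $G$. The set $D \cap G$ is a union of cocircuits of $M|G$; let $P$ be one of them containing $f$. There is a cocircuit $D'$ of $M$ with $D' \cap G = P$. Since $P$ is a proper subset of $D$, we have $D' \neq P$, so $D'$ meets $E(M) - G$. Hence, the restriction of $M^*$ to $(E(M) - G) \cup D'$ is connected, and we may take $G' = G - P$.
\end{proof}

\subsection{Gammoids}

A \emph{partial transversal} of a family $\mathcal A = (A_1,A_2,\ldots,A_m)$ is a set of distinct representatives of a subfamily of $\mathcal A$. The partial transversals are the independent sets of a \emph{transversal matroid}, of which $\mathcal A$ is a \emph{presentation}. A transversal matroid of rank $m$ has a presentation with exactly $m$ sets. A matroid is \emph{co-transversal} if its dual is transversal. By a theorem of Ingleton and Piff \cite{ip73}, the gammoids are exactly the restrictions of co-transversal matroids, and this class is closed under minors and duality.

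For a set $X$, let $\mathcal A(X) = \{i \in [m] : A_i \subseteq X\}$. Our counting is based on the following formula; see \cite[Lemma 2.4]{tof25}.

\begin{lemma} \label{lem: rank}
Let $N$ be a matroid whose dual has presentation $\mathcal A = (A_1,A_2,\ldots,A_m)$, where $m = r(N^*)$. Then $|\mathcal A(F)| = |F| - r_N(F)$ for every flat $F$ of $N$.
\end{lemma}

The next lemma follows from Mason's criterion \cite{mas72}, since gammoids of rank three are co-transversal \cite{ip73}. For a version in all ranks, see \cite[Proposition 1.3]{cl26}.

\begin{lemma} \label{lem: lines}
If $M$ is a simple gammoid of rank three, then $\sum_\ell (|\ell| - 2) \leq |E(M)| - 3$, where the sum is over the lines of $M$. In particular, $M(K_4)$ is not a gammoid.
\end{lemma}

\subsection{Oriented Matroids}

Let $\mathcal O$ be an orientation of $M$. We use four standard facts \cite{blswz}.
\begin{enumerate}[(O1)]
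\item The signed cocircuits of $\mathcal O/F$, extended by zeros, are the signed cocircuits of $\mathcal O$ which vanish on $F$.
\item Every signed cocircuit of $\mathcal O \backslash f$ is the restriction of a signed cocircuit of $\mathcal O$.
\item If $e$ and $f$ are parallel, then there is a sign $\varepsilon$ such that $X(f) = \varepsilon X(e)$ for every signed cocircuit $X$.
\item Every oriented matroid of rank two is realisable.
\end{enumerate}
Let $F$ be a flat, and let $S$ be a parallel class of $M/F$. Choose a signed cocircuit which vanishes on $F$ but not on $S$, and let $\sigma_S$ be the vector which agrees with it on $S$ and is zero elsewhere. By (O1) and (O3), $\sigma_S$ has support $S$, and is determined up to sign by $F$ and $S$.

The next lemma is essentially due to Guzm\'an-Pro and Hochst\"attler \cite[Section 4]{gh22}.

\begin{lemma} \label{lem: rank two}
Let $L$ be a coline of $M$, and let $S$ and $S'$ be distinct parallel classes of $M/L$. Then at least one of $\sigma_S + \sigma_{S'}$ and $\sigma_S - \sigma_{S'}$ is a coflow of $\mathcal O$.
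\end{lemma}

\begin{proof}
The statement is invariant under reorientation. So, by (O4), we may assume that $\mathcal O/L$ is realised by vectors in an open half-plane. Let $S_1,S_2,\ldots,S_k$ be the parallel classes in angular order. We may take $\sigma_{S_j}$ to be the characteristic vector of $S_j$. Then
$$
X_i = \sum_{j > i} \sigma_{S_j} - \sum_{j < i} \sigma_{S_j}
$$
is a signed cocircuit of $\mathcal O$ for each $i \in [k]$, and $X_i - X_{i+1} = \sigma_{S_i} + \sigma_{S_{i+1}}$ for $i<k$. For $p < q$, the alternating sum of these differences over $p \leq i < q$ is $\sigma_{S_p} \pm \sigma_{S_q}$.
\end{proof}

\section{Presenting Trees} \label{trees}

This section contains the proof of Theorem~\ref{thm: tree}. We begin with the co-transversal case, where no extra vertices are needed. For the next two lemmas, let $N$ be a matroid whose dual has presentation $\mathcal A = (A_1,A_2,\ldots,A_m)$, with $m = r(N^*)$. Let $H$ be a hyperplane of $N$, let $C = E(N) - H$, and let $I$ be the set of indices $i$ such that $A_i$ meets $C$. By Lemma~\ref{lem: rank},
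$$
|I| = |\mathcal A(E(N))| - |\mathcal A(H)| = |C| - 1 \,.
$$
The first lemma is a special case of a theorem of Lov\'asz \cite{lov70}, and we include the short proof.

\begin{lemma} \label{lem: tree exists}
There is a tree $T$ with vertex set $C$, and with distinct edges $t_i$ for $i \in I$, such that both ends of $t_i$ are in $A_i$.
\end{lemma}

\begin{proof}
The set $C$ is a circuit of $N^*$, so each of its proper subsets is a partial transversal. Fix $c \in C$. As $|I| = |C| - 1$, we can write $C - c = \{x_i : i \in I\}$ with $x_i \in A_i$.

We grow the tree from the single vertex $c$. Suppose we have a tree on a proper subset $X$ of $C$ containing $c$, with one edge $t_i$ for each $i$ such that $x_i \in X$. The partial transversal $X$ meets at least $|X|$ of the sets, but only $|X| - 1$ indices $i$ satisfy $x_i \in X$. Hence, there is $i \in I$ such that $x_i \notin X$ and $A_i$ contains some $y \in X$. Add the vertex $x_i$ and the edge $t_i = \{y,x_i\}$, and repeat until $X = C$.
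\end{proof}

\begin{lemma} \label{lem: blocks connected}
Let $T$ be as in Lemma~\ref{lem: tree exists}, and let $F \subseteq H$ be a flat of $N$. Then every block of $\pi(F)$ induces a connected subgraph of $T$.
\end{lemma}

\begin{proof}
Let $S$ be a block of $\pi(F)$. Then $F \cup S$ is a flat of rank $r(F) + 1$, so Lemma~\ref{lem: rank} gives
$$
|\mathcal A(F \cup S) - \mathcal A(F)| = |S| - 1 \,.
$$
Let $i \in \mathcal A(F \cup S) - \mathcal A(F)$. The set $A_i$ meets $S$, so $i \in I$. Both ends of $t_i$ are in $A_i \cap C$, which is a subset of $S$. Therefore, $S$ induces a forest with at least $|S| - 1$ edges, and such a forest is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: tree}]
Write $M = N|E$, where $N$ is co-transversal. Choose $e \in E - H$, and choose a basis $B$ of $N$ which contains $e$ and a basis of $H$. Let $H' = \cl_N(B - e)$. Then $H'$ is a hyperplane of $N$. The set $H' \cap E$ is a flat of $M$ containing $H$ but not $e$, so $H' \cap E = H$. Let $T$ be the tree on $E(N) - H'$ given by Lemma~\ref{lem: tree exists}. Its vertex set contains $E - H$.

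Now let $F \subseteq H$ be a flat of $M$, and let $F' = \cl_N(F)$, so $F' \subseteq H'$. Two elements of $E - H$ are parallel in $M/F$ if and only if they are parallel in $N/F'$. Thus, distinct blocks of $\pi(F)$ are contained in distinct parallel classes of $N/F'$, each of which is disjoint from $H'$. By Lemma~\ref{lem: blocks connected}, these classes induce vertex-disjoint subtrees of $T$.
\end{proof}

\section{Good Colines and Colourings} \label{colourings}

We now prove Theorems~\ref{thm: coline} and \ref{thm: colouring}. The main step is to find a one-element block near the leaves of a presenting tree.

\begin{lemma} \label{lem: separate}
Let $H$ be a hyperplane of a simple matroid $M$, and let $a$ and $b$ be distinct elements outside $H$. Then there is a coline $L \subset H$ such that $a$ and $b$ are in different blocks of $\pi(L)$.
\end{lemma}

\begin{proof}
Let $B$ be a basis of $H$, so $B \cup \{a\}$ is a basis of $M$. The fundamental circuit of $b$ has at least three elements, so it contains some $h \in B$. Then $L = \cl(B - h)$ is a coline, and $b \notin \cl(L \cup \{a\})$.
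\end{proof}

\begin{lemma} \label{lem: singleton}
Let $M$ be a simple gammoid of rank at least two, and let $H$ be a hyperplane of $M$. Then there is a coline $L \subset H$ such that $\pi(L)$ has a one-element block.
\end{lemma}

\begin{proof}
Let $C = E(M) - H$. If $|C| = 1$, then any coline contained in $H$ will do, so assume $|C| \geq 2$. By Theorem~\ref{thm: tree}, there is an $H$-presenting tree $T$. Choose a root of $T$, and let $T_v$ denote the subtree consisting of a vertex $v$ and its descendants. Choose $v$ as far from the root as possible such that $T_v$ contains two distinct elements $a, b \in C$.

By Lemma~\ref{lem: separate}, there is a coline $L \subset H$ such that $a$ and $b$ are in different blocks of $\pi(L)$. These blocks are contained in vertex-disjoint subtrees $U_a$ and $U_b$ of $T$. Without loss of generality, $U_a$ does not contain $v$. Since $U_a$ is connected and meets $T_v$, it is contained in $T_w$ for some child $w$ of $v$. By the choice of $v$, the tree $T_w$ contains at most one element of $C$. Hence, $\{a\}$ is a block of $\pi(L)$.
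\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: coline}]
By Lemma~\ref{lem: singleton}, there are a coline $L \subset H$ and an element $a \notin H$ such that $L \cup \{a\}$ is a hyperplane. The choice of $H$ gives $|H| \leq |L| + 1$. Therefore, $|H - L| = 1$, and $L$ is good.
\end{proof}

The passage from small coflows to colourings in the next proof is from \cite{ghn16}.

\begin{proof}[Proof of Theorem~\ref{thm: colouring}]
Every simple minor of $\mathcal O$ is an orientation of a simple gammoid. If such a minor has rank one, then it has a one-element cocircuit. If it has rank at least two, then Theorem~\ref{thm: coline} and Lemma~\ref{lem: rank two} give a $\{0,\pm1\}$-valued coflow with exactly two non-zero entries. Thus, $\mathcal O$ is generalised series-parallel.

Suppose $\mathcal O$ has no loops. We construct a nowhere-zero $3$-coflow by induction on the number of elements, the case of at most one element being trivial. If $e$ and $f$ are distinct parallel elements, then, by (O2) and (O3), a nowhere-zero $3$-coflow of $\mathcal O \backslash f$ extends to a coflow $x$ of $\mathcal O$ with $|x(f)| = |x(e)|$, as required.

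Otherwise, $\mathcal O$ is simple and has rank at least two. Let $y$ be a $\{0,\pm1\}$-valued coflow with two-element support $\{e,f\}$. The contraction $\mathcal O/e$ has no loops, so it has a nowhere-zero $3$-coflow $x$. By (O1), setting $x(e) = 0$ makes $x$ a coflow of $\mathcal O$. Since $x(f) \in \{\pm1,\pm2\}$, there is a sign $\varepsilon$ such that $x(f) + \varepsilon y(f) \in \{\pm1,\pm2\}$. Then $x + \varepsilon y$ is a nowhere-zero $3$-coflow of $\mathcal O$.

The statement about flows follows because gammoids are closed under duality.
\end{proof}

Theorem~\ref{thm: coline} does not extend, in the form stated, to all orientable matroids with no $M(K_4)$-minor. Choose generic real numbers $s_1,s_2,s_3,t_1,t_2,t_3$, and take the six points $(s_i,t_j)$ with $i \neq j$, together with the points at infinity on the two axes. The only three-point lines are three horizontal and three vertical lines. No four of the points form an axis-parallel rectangle, so there is no $M(K_4)$-minor. The line at infinity is a smallest hyperplane, but neither of its points is a good coline.

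\section{Coflow Lattices} \label{lattices}

It remains to prove Theorem~\ref{thm: lattice}. Throughout this section, $\mathcal O$ is an orientation of a simple gammoid $M$ on $E$ of rank at least two, and $g$ is a function from $E$ to an abelian group. We assume that $g$ is \emph{balanced}, meaning that $\sum_{e \in E} X(e)g(e) = 0$ for every signed cocircuit $X$. We shall show that, if $M$ is $3$-connected and $g$ vanishes on a suitable element, then $g$ vanishes everywhere.

For a flat $F$, the \emph{weight} of a parallel class $S$ of $M/F$ is $\sum_{e \in S} \sigma_S(e)g(e)$, which is defined up to sign. Let $M_F$ be the simplification of $M/F$, with the induced orientation. We identify the flats of $M_F$ with the flats of $M$ containing $F$. Choose each $\sigma_S$ to be positive on the element representing $S$ in $M_F$. By (O1)--(O3), the weights then form a balanced function $g_F$ on $M_F$. For a flat $F' \supseteq F$, the weights of the classes of $M/F'$ are the same, up to sign, whether they are computed from $g$ or from $g_F$.

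If $L$ is a coline, then Lemma~\ref{lem: rank two} shows that all parallel classes of $M/L$ have the same weight up to sign. We call $L$ \emph{null} if this weight is zero. We first consider rank three, where the colines are the points.

\begin{lemma} \label{lem: rank three}
Suppose $r(M) = 3$, and the support $W$ of $g$ is non-empty.
\begin{enumerate}[(i)]
\item If $x$ and $z$ are distinct null points, then $W$ is contained in the line through $x$ and $z$.
\item If $W$ is contained in a line $\ell$, then the null points are exactly the points of $\ell$, and the points outside $\ell$ are collinear.
\item If a null point $x$ is on a two-point line, then $W$ is contained in a line through $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\ell$ be the line through $x$ and $z$, and suppose $W \not\subseteq \ell$. Apply Lemma~\ref{lem: singleton} to the hyperplane $\{x,z\}$ of $M|((W - \ell) \cup \{x,z\})$. Without loss of generality, there is a line $\ell' \neq \ell$ of $M$ through $x$ such that $\ell' - x$ contains exactly one element of $W$. Then $\ell' - x$ has non-zero weight, a contradiction.

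For (ii), if $x \in \ell$ and $\ell'$ is another line through $x$, then $\ell' - x$ is disjoint from $W$, so $x$ is null. If $y \notin \ell$, then a line joining $y$ to an element of $W$ contains no other element of $W$, so $y$ is not null. It follows that every line through $y$ meets $W$. Thus, if three points outside $\ell$ were not collinear, then the three lines joining them would each contain a point of $\ell$. This gives an $M(K_4)$-restriction, contrary to Lemma~\ref{lem: lines}.

For (iii), let $\{x,y\}$ be a two-point line. Since $x$ is null, $g(y) = 0$. We may assume $W \neq \{x\}$. Apply Lemma~\ref{lem: singleton} to the hyperplane $\{x,y\}$ of $M|(W \cup \{x,y\})$. This gives a line $\ell'$ of $M$, through $x$ or $y$, which contains exactly one element $z$ of $W - x$. Since $x$ is null, $x \notin \ell'$. Hence, $\ell' - z$ is disjoint from $W$, so $z$ is null. Now apply (i).
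\end{proof}

To pass to higher ranks, we use Tutte's theory of bridges \cite{tut65}. Fix a hyperplane $H$, and let $C = E - H$. A \emph{bridge} of $H$ is a component $K$ of $M|H$, and we write $\pi_K = \pi(H - K)$. Any two unions of bridges are a modular pair of flats. So, by Lemma~\ref{lem: modular}, if $K_1,K_2,\ldots,K_k$ are bridges, then
\begin{equation} \label{eq: bridges}
\pi(H - (K_1 \cup K_2 \cup \cdots \cup K_k)) = \pi_{K_1} \wedge \pi_{K_2} \wedge \cdots \wedge \pi_{K_k} \,.
\end{equation}

If $L \subset H$ is a coline, then $H - L$ is a cocircuit of $M|H$, and so is contained in a bridge $K$. We say that $L$ \emph{belongs} to $K$. A \emph{hinge} of $L$ is a flat $F \subset L$ of rank $r(M) - 3$ such that $(M|H)/F$ is connected. In this case, $M_F$ has rank three, and $H$ is a line of $M_F$ with at least three points. These points are colines of $M$ belonging to $K$, and $L$ is one of them. If $x$ is such a point, then the blocks of $\pi(x)$ correspond to the lines of $M_F$ through $x$ other than $H$. If $x$ and $y$ are two such points, then $\pi(F) = \pi(x) \wedge \pi(y)$ by Lemma~\ref{lem: modular}.

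\begin{lemma} \label{lem: hinges}
Let $L$ be a coline belonging to a bridge $K$, and let $F_1,F_2,\ldots,F_k$ be the hinges of $L$, where $k \geq 0$. Then $\pi_K = \pi(L) \wedge \pi(F_1) \wedge \cdots \wedge \pi(F_k)$.
\end{lemma}

\begin{proof}
Each of $L,F_1,\ldots,F_k$ contains $H - K$, so the left side refines the right. Let $a$ and $b$ share a block of the right side. Choose a minimal flat $G$ such that $H - K \subseteq G \subseteq L$, the matroid $(M|H)/G$ is connected, and $a$ and $b$ share a block of $\pi(G)$. This is possible, as $L$ has these properties. We need to show that $G = H - K$, so suppose there is some $f \in G \cap K$.

Applying Lemma~\ref{lem: ear} in $(M|H)/(H - K)$, we see that $G$ covers a flat $G' \supseteq H - K$ such that $f \notin G'$ and $(M|H)/G'$ is connected. Applying it again in $(M|H)/G'$, we obtain a hinge $F$ of $L$ with $G' \subseteq F$ and $f \notin F$. Now $F \cap G = G'$ and $\cl(F \cup G) = L$, so $F$ and $G$ are a modular pair. By Lemma~\ref{lem: modular}, $a$ and $b$ share a block of $\pi(G')$, which contradicts the choice of $G$.
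\end{proof}

Let $\pi$ and $\rho$ be partitions of $C$. A \emph{home} of $\pi$ in $\rho$ is a block $R$ of $\rho$ such that $C - R$ is contained in a block of $\pi$. We say that $\pi$ \emph{avoids} $\rho$ if it has a home in $\rho$. This relation is symmetric, as it says that $C$ is the union of a block of $\pi$ and a block of $\rho$. The trivial partition $\{C\}$ avoids every partition. Note that $R$ is a home of $\pi \wedge \pi'$ if and only if it is a home of both $\pi$ and $\pi'$.

\begin{lemma} \label{lem: avoid}
Let $K$ be a bridge, and let $\rho$ be a partition of $C$. If $\pi(L)$ avoids $\rho$ for every coline $L$ belonging to $K$, then $\pi_K$ avoids $\rho$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: hinges}, $\pi_K$ is the coarsest common refinement of these partitions $\pi(L)$. If each of them is $\{C\}$ or $\rho$, then $\pi_K$ is equal to one of them, and we are done. So choose $L$ belonging to $K$ such that $\pi(L)$ is neither $\{C\}$ nor $\rho$.

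Suppose $\pi(L)$ has distinct homes $R$ and $R'$ in $\rho$. The sets $C - R$ and $C - R'$ cover $C$, so they are in different blocks of $\pi(L)$, and hence are disjoint. This implies $\pi(L) = \{R,R'\} = \rho$, a contradiction. Thus, $\pi(L)$ has a unique home $R$. By Lemma~\ref{lem: hinges}, it suffices to show that $R$ is a home of $\pi(F)$ for every hinge $F$ of $L$.

Let $L'$ and $L''$ be two further points of the line $H$ of $M_F$, and let $R'$ and $R''$ be homes of $\pi(L')$ and $\pi(L'')$. If two of $R$, $R'$, $R''$ are equal, then this block is a home of $\pi(F)$, and so of $\pi(L)$. It is therefore $R$, as required.

Suppose instead that $R$, $R'$, $R''$ are distinct. In $M_F$, there are lines $\lambda$, $\lambda'$, $\lambda''$ through $L$, $L'$, $L''$ which contain $C - R$, $C - R'$, $C - R''$, respectively. These lines are distinct, and each two of them meet in a point outside $H$. For instance, $\lambda' \cap \lambda''$ contains $R$. They are not concurrent, since otherwise $\lambda$ would contain $R$, and $\pi(L)$ would be trivial. So the intersection points of $\lambda$, $\lambda'$, $\lambda''$, and $H$ form an $M(K_4)$-restriction of $M_F$, contrary to Lemma~\ref{lem: lines}.
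\end{proof}

The \emph{overlap graph} of $H$ has the bridges as its vertices, with distinct bridges $K$ and $K'$ adjacent if $\pi_K$ does not avoid $\pi_{K'}$. The next lemma is due to Bixby and Cunningham \cite{bc79}, and we give a proof in our notation.

\begin{lemma} \label{lem: overlap}
If $M$ is $3$-connected, then the overlap graph of $H$ is connected.
\end{lemma}

\begin{proof}
Suppose not. Let $\mathcal K$ be a component of the overlap graph, and let $\rho = \bigwedge_{K' \in \mathcal K} \pi_{K'}$. Consider a bridge $K \notin \mathcal K$. For each $K' \in \mathcal K$, choose a home of $\pi_{K'}$ in $\pi_K$. Two partitions with different homes in $\pi_K$ avoid each other, so adjacent members of $\mathcal K$ have the same chosen home. Hence, all members of $\mathcal K$ do, and $\rho$ avoids $\pi_K$. Let $S_K$ be a home of $\pi_K$ in $\rho$.

Let $S$ be one of the blocks $S_K$. Let $H_1$ be the union of the bridges $K \notin \mathcal K$ with $S_K = S$, and let $H_2 = H - H_1$. Both sets are non-empty. If $K$ is a bridge in $H_1$, then $C - S$ is contained in a block of $\pi_K$. If $K$ is a bridge in $H_2$, then $S$ is contained in a block of $\pi_K$, either because $K \in \mathcal K$ or because $S \subseteq C - S_K$. By (\ref{eq: bridges}),
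$$
r(H_1 \cup S) = r(H_1) + 1 \quad \text{and} \quad r(H_2 \cup (C - S)) \leq r(H_2) + 1 \,.
$$
Also, $r(H_1) + r(H_2) = r(M) - 1$. Thus, $(H_1 \cup S, H_2 \cup (C - S))$ is a $1$-separation if $S = C$, and a $2$-separation otherwise. This is a contradiction.
\end{proof}

We now return to the function $g$. Let $X$ be a signed cocircuit with support $C$, and define the weight of any $S \subseteq C$ to be $\sum_{e \in S} X(e)g(e)$. For the blocks of a partition $\pi(F)$, this agrees with the earlier definition. Call a flat $F \subseteq H$ \emph{null}, with respect to $H$, if every block of $\pi(F)$ has weight zero. For colines, this also agrees with the earlier definition. Call a bridge $K$ \emph{inert} if $H - K$ is null. Every coline belonging to an inert bridge is null.

\begin{lemma} \label{lem: null meet}
Let $F_1,F_2,\ldots,F_k \subseteq H$ be null flats, where $k \geq 1$. Then every block of $\pi(F_1) \wedge \cdots \wedge \pi(F_k)$ has weight zero.
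\end{lemma}

\begin{proof}
Let $T$ be an $H$-presenting tree, and give each set of vertices the weight of its intersection with $C$. For each $j \in [k]$, enlarge the disjoint subtrees containing the blocks of $\pi(F_j)$ until they partition $V(T)$. Let $Z_j$ be the set of edges joining different subtrees, and let $Z = Z_1 \cup \cdots \cup Z_k$. The blocks of $\pi(F_1) \wedge \cdots \wedge \pi(F_k)$ are the non-empty intersections of $C$ with the components of $T - Z$.

If $t \in Z_j$, then each component of $T - t$ meets $C$ in a union of blocks of $\pi(F_j)$, and so has weight zero. The complement of a component of $T - Z$ is a disjoint union of sets of this form. Since $V(T)$ has weight zero, so does every component of $T - Z$.
\end{proof}

\begin{lemma} \label{lem: inert}
Let $L$ be a coline belonging to a bridge $K$. If $L$ and all of its hinges are null, then $K$ is inert.
\end{lemma}

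\begin{proof}
Combine Lemmas~\ref{lem: hinges} and \ref{lem: null meet}.
\end{proof}

\begin{lemma} \label{lem: spread}
If $M$ is $3$-connected and some bridge of $H$ is inert, then $g$ vanishes on $C$.
\end{lemma}

\begin{proof}
If every bridge is inert, then the flat $\emptyset$ is null by (\ref{eq: bridges}) and Lemma~\ref{lem: null meet}. As $M$ is simple, this says that $g$ vanishes on $C$. Otherwise, by Lemma~\ref{lem: overlap}, there are adjacent bridges $K$ and $K'$ such that $K'$ is inert and $K$ is not. By two applications of Lemma~\ref{lem: avoid}, there are colines $L$ and $L'$, belonging to $K$ and $K'$ respectively, such that $\pi(L)$ does not avoid $\rho = \pi(L')$. Note that $L'$ is null.

First, we claim that if $L_1$ belongs to $K$ and is not null, then $\pi(L_1)$ avoids $\rho$. Since $K \neq K'$, the matroid $M_{L_1 \cap L'}$ has rank three, and $H$ is a two-point line of it, with points $L_1$ and $L'$. The support of $g_{L_1 \cap L'}$ is non-empty because $L_1$ is not null. By Lemma~\ref{lem: rank three}(iii) and (ii), there is a line through $L'$, but not through $L_1$, such that the points outside it are collinear. Thus, $M_{L_1 \cap L'}$ is covered by a line through $L'$ and a line through $L_1$, which proves the claim.

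In particular, $L$ is null. By Lemma~\ref{lem: inert}, $L$ has a hinge $F$ which is not null. We now work in $M_F$, where the support of $g_F$ is not contained in the line $H$. Let $y$ and $z$ be two points of $H$ other than $L$. By Lemma~\ref{lem: rank three}(i), neither is null. So, by the claim, $\pi(y)$ and $\pi(z)$ have homes in $\rho$. These homes are distinct, since a common home would be a home of $\pi(F)$, and so of $\pi(L)$. Therefore, the points outside $H$ are covered by a line $\lambda_y \neq H$ through $y$ and a line $\lambda_z \neq H$ through $z$.

As $\pi(L)$ is not trivial, there are distinct lines $\ell_1, \ell_2 \neq H$ through $L$. Suppose one of them has only two points. By Lemma~\ref{lem: rank three}(iii), the support of $g_F$ is contained in a line $\ell$ through $L$, and $\ell \neq H$. By Lemma~\ref{lem: rank three}(ii), the points outside $\ell$ are collinear. They include $y$ and $z$, so they are all on $H$. But then $\ell$ and $H$ are the only lines through $L$, a contradiction.

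Hence, each of $\ell_1$ and $\ell_2$ has two points outside $H$, one on $\lambda_y$ and the other on $\lambda_z$. These four points, together with $L$, $y$, and $z$, form a seven-element restriction of $M_F$ in which $H$, $\ell_1$, $\ell_2$, $\lambda_y$, and $\lambda_z$ give five three-point lines. This contradicts Lemma~\ref{lem: lines}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: lattice}]
The underlying matroid $M$ is simple and has rank at least two. By Theorem~\ref{thm: coline}, it has a hyperplane of the form $H = L \cup \{e\}$, where $L$ is a coline. Let $\Gamma$ be the quotient of $\mathbb Z^E$ by the subgroup generated by $\Lambda(\mathcal O)$ and the unit vector of $e$. For $f \in E$, let $g(f) \in \Gamma$ be the image of the unit vector of $f$. Then $g$ is balanced, and $g(e) = 0$. It suffices to show that $g = 0$, for then the unit vector of $e$ generates $\mathbb Z^E/\Lambda(\mathcal O)$.

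The parallel class $\{e\}$ of $M/L$ has weight zero, so $L$ is null, and $\{e\}$ is an inert bridge of $H$. By Lemma~\ref{lem: spread}, $g$ vanishes outside $H$.

Now let $f \in H$. By Lemma~\ref{lem: ear}, there is a coline $L' \subset H$ such that $f \notin L'$ and $M/L'$ is connected. Thus, $L'$ is contained in at least three hyperplanes. Let $H' \neq H$ be one of them, and note that $f \notin H'$. Since $g$ vanishes on $H' - L'$, the coline $L'$ is null.

Let $F$ be a hinge of $L'$ with respect to $H'$. The support of $g_F$ is contained in the line $H$ of $M_F$. The points outside $H$ include two points of $H'$ and a point of a third line through $L'$, so they are not collinear. By Lemma~\ref{lem: rank three}(ii), the support of $g_F$ is empty, so $F$ is null with respect to $H'$. Lemma~\ref{lem: inert} now shows that $H'$ has an inert bridge. By Lemma~\ref{lem: spread}, $g$ vanishes outside $H'$, and so $g(f) = 0$.
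\end{proof}

Theorem~\ref{thm: lattice} does not hold for all $3$-connected non-regular oriented matroids. The nine points of the Pappus matroid fall into three classes of size three, such that each three-point line meets every class and each two-point line is contained in a class. Assigning the three non-zero elements of $\mathbb Z_2 \times \mathbb Z_2$ to the three classes gives a balanced function for every orientation. Hence, $\mathbb Z^E/\Lambda(\mathcal O)$ has a non-cyclic quotient.

\end{document}
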